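\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}{\Large\bf A free boundary problem with a superlinear source:\\[2mm]
exact decay rates and the role of the Sobolev exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\noindent{\bf Abstract.}
We study the one-phase Stefan problem for $u_t-\Delta u=u^p$ in $\R^N$, starting from a smooth bounded domain of any shape. For $N=1$ it has been known since 2001 that there are slow solutions, which decay to zero while their free boundary tends to infinity. Their rates were left undetermined. We prove that slow solutions exist if and only if $p$ is below the Sobolev exponent $p_S$, and that they all obey one law: the domain is asymptotically a ball of radius $c_1t^{(p-1)/(2p)}$ and $\max u\sim c_2t^{-1/p}$, with explicit $c_1$ and $c_2$. For every $p>1$, a single amplitude separates exponential decay from finite time blow-up. For $p>p_S$ every global solution decays exponentially. For $p=p_S$ the radially nonincreasing threshold solutions are global and unbounded, and their free boundary stays bounded if and only if $N\le5$.
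\end{quote}

\section{Introduction}

A basic question about a population or a reaction that starts in a bounded region is whether it will occupy the whole space, and how fast. Du and Lin \cite{DLin} modelled the edge of the occupied region by a free boundary obeying Stefan's law. For the logistic equation they proved that every solution either spreads or vanishes. For bistable and combustion nonlinearities there is a third, borderline behavior \cite{DLou}, and in one dimension the speed of its free boundary was found in \cite{DLZ}.

Wang and Zhao \cite{WZ} extended the dichotomy to a predator-prey system. Their main step, \cite[Theorem 4.2]{WZ}, rests on the following idea. If the occupied region stays bounded, its boundary must come to rest. But a bump of the solution, carried outward by diffusion alone, reaches the boundary in bounded time and pushes it by a definite amount. Hence the solution tends to zero.

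Here we apply this idea to a problem with no saturation:
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t-\Delta u=u^p,&t>0,\ x\in\Omega(t),\\[1mm]
u=0,\quad V=\mu|\nabla u|,\ \ &t>0,\ x\in\Gamma(t)=\partial\Omega(t),\\[1mm]
\Omega(0)=\Omega_0,\quad u(0,x)=u_0(x),\ \ &x\in\Omega_0 .
\end{array}\right.
\end{equation}
It describes a reactive liquid surrounded by ice. The constants satisfy $p>1$ and $\mu>0$, and $V$ is the outward normal velocity of $\Gamma(t)$. The set $\Omega_0\subset\R^N$ is a smooth bounded domain, and
\[u_0\in C^2(\overline\Omega_0),\qquad u_0>0\ \text{ in }\Omega_0,\qquad u_0=0\ \text{ on }\partial\Omega_0 .\]
We extend $u$ by zero, denote its maximal existence time by $T$, and put
\[M(t)=\max u(t,\cdot),\qquad |B_{R(t)}|=|\Omega(t)|,\qquad \Omega_\infty=\bigcup_{t<T}\Omega(t),\qquad m=\frac2{p-1}.\]
Let $p_S=(N+2)/(N-2)$ for $N\ge3$ and $p_S=\infty$ for $N\le2$. A global solution is called

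$\bullet$ {\bf fast} if $\Omega_\infty$ is bounded and $M(t)\to0$ exponentially;

$\bullet$ {\bf slow} if $\Omega_\infty$ is unbounded and $M(t)\to0$.

\noindent For $N=1$ and even data, Ghidouche, Souplet and Tarzia \cite{GST} proved that every global solution is fast or slow, and that slow solutions satisfy
\[R(t)=O(t^{2/3}),\qquad \liminf_{t\to\infty}R(t)^mM(t)>0 .\]
Fila and Souplet \cite{FS} proved that slow solutions exist. These works leave open how fast a slow solution really decays and expands, and what happens in higher dimensions. We obtain the following answers.

\begin{quote}
(i) Let $p<p_S$. Every global solution is fast or slow. Let $\Phi$ be the positive solution of $-\Delta\Phi=\Phi^p$ in $B_1$ with $\Phi=0$ on $\partial B_1$, and let $\kappa=|\Phi'(1)|$. Every slow solution has the asymptotic profile $\Phi$ in a ball, and
\[R(t)\sim\Big(\frac{2p\kappa\mu}{p-1}\,t\Big)^{\frac{p-1}{2p}},\qquad
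M(t)\sim\Phi(0)\Big(\frac{2p\kappa\mu}{p-1}\,t\Big)^{-\frac1p}\]
(Theorem \ref{th4.2}).

(ii) Let $p>p_S$. Every global solution is fast (Theorem \ref{th4.3}).

(iii) Let $p=p_S$. Every bounded global solution is fast. For radially nonincreasing data, a global solution that is not fast has bounded $\Omega_\infty$ if and only if $N\le5$ (Theorem \ref{th4.4}).
\end{quote}
For data $u_0=\sigma\phi$ and every $p>1$, there is one value $\sigma^*$ below which the solution is fast and above which it blows up. At $\sigma^*$ the solution is slow if $p<p_S$ and blows up if $p>p_S$. If $p=p_S$ and $\phi$ is radially nonincreasing, it is global and unbounded (Theorem \ref{th5.1}). Thus slow solutions exist exactly when $p<p_S$, and unbounded global solutions exactly when $p=p_S$.

As far as we know, the rates in (i) are new even for $N=1$. The stability of fast solutions for $N=1$ is due to Souplet \cite{So1}. A one-dimensional trichotomy was obtained by Sun \cite{Sun}, and we claim no novelty for the uniqueness of $\sigma^*$ when $N=1$. Zhang, Ge and Lin \cite{ZGL} studied blow-up and fast and slow solutions under radial symmetry; by (ii) and (iii), the existence of slow solutions requires $p<p_S$. For the related problem with a nonlinear boundary flux, the recent classification of Araya and Ishige \cite{AI} gives one-sided rates and an interval of threshold amplitudes. Our results parallel the theory on a fixed domain (see \cite{QS,GV,GKi}), and we identify the tools taken from that theory where they are used.

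The idea of \cite{WZ} enters twice. In Theorem \ref{th4.1} we put it in a dual form that needs neither a bound on $u$ nor regularity of $\Gamma(t)$. In the supercritical case we show that the defect in the Giga--Kohn monotonicity formula is controlled by the volume that $\Gamma(t)$ has still to sweep. So when the boundary comes to rest, no convexity assumption is needed.

Section 2 recalls the weak formulation, and Section 3 contains the comparison arguments. Section 4 classifies the global solutions. Section 5 treats the threshold, and Section 6 is a short discussion. Two technical estimates are proved in the appendix.

Replacing $u$ by $\mu u(\mu^{2/m}t,\mu^{1/m}x)$ reduces \eqref{1.1} to the case $\mu=1$. We assume $\mu=1$ from now on. The letters $c,C$ denote positive constants that may depend on the solution unless we say otherwise, and $\|\cdot\|_q$ is the norm of $L^q(\R^N)$.

\section{Existence and uniqueness}

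For $N\ge2$ the free boundary may develop singularities, so we use weak solutions. Let $f\ge0$ be a truncation of $u^p$: it equals $u^p$ on $[0,K]$, is smooth for $u>0$, and vanishes for $u\ge2K$. Consider pairs $(u,\chi)$ that, on bounded time intervals, are bounded and have bounded support, with $u\in H^1$, $u\ge0$, $0\le\chi\le1$, and $\chi=1$ where $u>0$. Such a pair is a weak solution if
\begin{equation}\label{2.1}
(u+\chi)_t-\Delta u=f(u),\qquad (u+\chi)|_{t=0}=u_0+{\bf 1}_{\Omega_0}
\end{equation}
in the sense of distributions. It is an upper solution if the equation holds with $\ge$. The following facts are known; see \cite{DG,DMW,DDG}, and \cite{DLou} for $N=1$, where solutions are classical.

\begin{prop}\label{p2.1}
{\rm(a)} Problem \eqref{2.1} has a unique global weak solution. The function $u$ is continuous, and it solves the equation classically where it is positive. The sets $\Omega(t)=\{u(t,\cdot)>0\}$ increase with $t$ and contain $\overline\Omega_0$ for $t>0$, and $\chi(t,\cdot)={\bf 1}_{\Omega(t)}$.

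{\rm(b)} If an upper solution satisfies $\bar u+\bar\chi\ge u+\chi$ at some time, it does so at all later times.

{\rm(c)} Let $H$ be smooth and nondecreasing, with $H(s)=0$ for $s\le0$ and $H(s)=1$ for $s\ge1$. Put $H_n(s)=H(ns)$. The bounded solutions of
\begin{equation}\label{2.2}
\partial_t\big(u_n+H_n(u_n)\big)-\Delta u_n=f(u_n)\ \text{ in }\R^N,\qquad u_n(0,\cdot)=u_0,
\end{equation}
are uniformly bounded, $u_n\to u$ in $L^1_{\rm loc}$, and $H_n(u_n)\rightharpoonup\chi$.

{\rm(d)} Outside the closed convex hull of $\Omega_0$, the free boundary is a $C^{2,\alpha}$ hypersurface, both in space-time and at each fixed time, and \eqref{1.1} holds there classically.
\end{prop}

Letting $K\to\infty$ gives the maximal solution of \eqref{1.1}. If $T<\infty$, then $M$ is unbounded and we say that $u$ blows up.

We record three consequences. Since $\chi_t\ge0$, we have $u_t-\Delta u\le u^p$ in $\R^N$. Hence
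\begin{equation}\label{2.3}
u(t+h)\le e^{h\Delta}u(t)+\int_0^he^{(h-s)\Delta}u^p(t+s)\,ds .
\end{equation}
Integrating \eqref{2.1} gives
\begin{equation}\label{2.4}
Y'(t)=\int u^p\,dx,\qquad\text{where }\ Y(t)=|\Omega(t)|+\int u\,dx .
\end{equation}
In particular $R$ is continuous. The analogues of \eqref{2.3} and \eqref{2.4} hold for the truncated problem. Finally, applying the chain rule to $(u-\eta)_+^2$ and letting $\eta\downarrow0$ gives
\begin{equation}\label{2.5}
\tfrac12(\partial_t-\Delta)u^2=u^{p+1}-|\nabla u|^2\qquad\text{in }\mathcal D'((0,T)\times\R^N).
\end{equation}

\section{Comparison principles}

Fix $\rho$ with $\overline\Omega_0\subset B_\rho$. We call $u_0$ \emph{radially nonincreasing} if $\Omega_0=B_{h_0}$ and $u_0$ is a nonincreasing function of $|x|$. The first lemma is the reflection argument used in \cite{DMW}.

\begin{lem}\label{l3.1}
Let $w$ be $u(t,\cdot)$ or $e^{\tau\Delta}u^2(t,\cdot)$. Then
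\begin{equation}\label{3.1}
w(y)\le w(x)\qquad\text{whenever }|y|\ge|x|+2\rho .
\end{equation}
Consequently $w$ attains its maximum in $\overline B_{2\rho}$, and
\begin{equation}\label{3.2}
B_{R(t)-2\rho}\subset\Omega(t)\subset B_{R(t)+2\rho}.
\end{equation}
At $x\in\Gamma(t)$ with $|x|>\rho$, the outer normal $\nu$ satisfies $x\cdot\nu\ge(|x|^2-\rho^2)^{1/2}$. For radially nonincreasing data, all this holds with $\rho=0$.
\end{lem}

\pf Let $\Sigma$ be an open half-space disjoint from $B_\rho$, and let $y^*$ be the reflection of $y$ in $\partial\Sigma$. Then $u_0(y)\le u_0(y^*)$ in $\Sigma$. For radially nonincreasing data this holds whenever $0\notin\Sigma$. Comparison for \eqref{2.2} in $\Sigma$, followed by $n\to\infty$, gives $u(t,y)\le u(t,y^*)$ in $\Sigma$. Squaring and the heat flow preserve this inequality.

The bisector of $x$ and $y$ lies at distance at least $(|y|-|x|)/2$ from the origin. This gives \eqref{3.1}, and \eqref{3.2} follows by comparing volumes. Moreover, near $x$ the function $u$ is nonincreasing in every unit direction $\xi$ with $x\cdot\xi>\rho$. So $\nu\cdot\xi\ge0$ for all these $\xi$, which is the stated bound. \epf

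Thus either $\Omega_\infty$ is bounded, or $R(t)\to\infty$ and $\Omega_\infty=\R^N$.

\begin{lem}\label{l3.2}
Let $T=\infty$. Then
\begin{equation}\label{3.3}
u(t,x)\le C(N,p)|x|^{-m}\ \text{ for }|x|>4\rho,\qquad R(t)\le Ct^{1/(m+2)}\ \text{ for }t\ge1 .
\end{equation}
If $R(t)\to\infty$, then as $t\to\infty$,
\begin{equation}\label{3.4}
R\big(t+\tau R(t)^2\big)/R(t)\to1\quad\text{locally uniformly in }\tau\in\R .
\end{equation}
\end{lem}

\pf We use Kaplan's eigenfunction method. Suppose $\overline B_{r/2}\subset\Omega(s)$. Let $\varphi$ be the first Dirichlet eigenfunction of $B_{r/2}$ with $\int\varphi=1$, and let $\Lambda r^{-2}$ be the eigenvalue. For $t\ge s$, the function $y=\int u\varphi$ satisfies
\begin{equation}\label{3.5}
y'\ge-\Lambda r^{-2}y+\int u^p\varphi\ge-\Lambda r^{-2}y+y^p .
\end{equation}
Since $T=\infty$, this forces
\[y\le Cr^{-m},\qquad \int_s^t\!\!\int u^p\varphi\le Cr^{-m}\big(1+(t-s)r^{-2}\big).\]
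If $x\in\Omega(s)$ and $r=|x|>4\rho$, then \eqref{3.1} gives $\overline B_{r/2}\subset\Omega(s)$ and $u(s,x)\le y(s)$. This proves the first bound in \eqref{3.3}.

Now let $r=R(s)\ge16\rho$, and consider $t\ge s$ with $R(t)\le2r$. We have $\varphi\ge cr^{-N}$ on $B_{r/4}$. Outside $B_{r/4}$ we have $u\le\min_{\overline B_{r/8}}u$, and $u=0$ outside $B_{3r}$. Hence $\int u^q\le Cr^N\int u^q\varphi$ for $q=1$ and $q=p$. By \eqref{2.4},
\[(R(t)/r)^N-1\le Cr^{-m}\big(1+(t-s)r^{-2}\big).\]
So for large $r$, the radius needs time at least $cr^{m+2}$ to grow from $r$ to $2r$. This proves the second bound in \eqref{3.3}, and in particular $R(t)^2=o(t)$. For each fixed $\ep\in(0,1)$, growth from $r$ to $(1+\ep)r$ likewise takes time at least $c_\ep r^{m+2}\gg r^2$. This proves \eqref{3.4}. \epf

The next barrier is of the type used in \cite{GST}.

\begin{lem}\label{l3.3}
There is $\ep_0=\ep_0(p)>0$ such that $u$ is fast if, for some $t_0<T$ and $L>0$,
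\[\Omega(t_0)\subset B_L,\qquad M(t_0)\le\ep_0\min\{1,L^{-m}\}.\]
In particular, a global solution with $M(t)=O(t^{-m/2})$ is fast.
\end{lem}

\pf Shift $t_0$ to $0$. Put $\beta=1/(16L^2)$, $A=\min\{1/8,\beta^{m/2}\}$, and
\[h(t)=L(4-2e^{-\beta t}),\qquad \bar u=Ae^{-\beta t}\big(1-|x|^2/h(t)^2\big)_+ .\]
For $|x|<h(t)$,
\[\bar u_t-\Delta\bar u\ge Ae^{-\beta t}(2Nh^{-2}-\beta)\ge\beta Ae^{-\beta t}\ge\bar u^p.\]
On $|x|=h(t)$ we have $|\nabla\bar u|\le Ae^{-\beta t}/L\le h'$. Also $\bar u(0,\cdot)\ge3A/4$ on $B_L$. So Proposition \ref{p2.1}(b) applies with $\ep_0=\frac34\min\{1/8,4^{-m}\}$. For the last assertion take $L=R(t_0)+2\rho$ with $t_0$ large, and use \eqref{3.3} and $m/(m+2)<m/2$. \epf

\begin{lem}\label{l3.4}
There is $\eta_0=\eta_0(p)>0$ such that $u$ is fast if, for some $t_0<T$,
\[\tau^m\|e^{\tau\Delta}u^2(t_0)\|_\infty\le\eta_0^2\qquad\text{for all }\tau>0 .\]
\end{lem}

\pf We use an upper solution of the kind in \cite{RS}. Fix $1<q<\min\{2,p\}$, and put $w=e^{\tau\Delta}u^q(t_0)$ and $\bar u=2w^{1/q}$. Jensen's inequality gives $e^{\tau\Delta}u(t_0)\le w^{1/q}\le\eta_0\tau^{-m/2}$. Hence
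\[\int_0^\tau e^{(\tau-s)\Delta}\bar u^p(s)\,ds\le2^pw(\tau)\int_0^\tau(\eta_0s^{-m/2})^{p-q}ds\le C\eta_0^{p-1}w(\tau)^{1/q}.\]
Choose $\eta_0$ with $C\eta_0^{p-1}\le1$. The function $\bar u$ is bounded, so \eqref{2.3} and Gronwall's inequality give $u(t_0+\tau)\le\bar u(\tau)$. Thus $T=\infty$ and $M(t)=O(t^{-m/2})$, and Lemma \ref{l3.3} applies. \epf

\section{Long time behavior of $(u,\Omega)$}

We begin with the idea of \cite[Theorem 4.2]{WZ}. The expanding lower solution used there is replaced by a solution of the backward heat equation.

\begin{theo}\label{th4.1}
If $t_1=t_0+L^2<T$ and $\Omega(t_1)\subset B_L$, then
\begin{equation}\label{4.1}
\|u(t_0)\|_1\le C(N)\,|\Omega(t_1)\setminus\Omega(t_0)| .
\end{equation}
Consequently, if $T=\infty$ and $\Omega_\infty$ is bounded, then $\|u(t)\|_1\to0$ and $\int_0^\infty\!\int u^p<\infty$. If in addition $u$ is bounded, then $u$ is fast.
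\end{theo}

\pf Let $0\le\zeta\le1$ be smooth, equal to $0$ in $B_L$ and to $1$ outside $B_{2L}$. Put $\psi=e^{(t_1-t)\Delta}\zeta$. Then $0\le\psi\le1$ and $\psi(t_0,\cdot)\ge c(N)$. Testing the equation with $\psi$ gives
\[0=\int u(t_1)\zeta\ge\int u(t_0)\psi(t_0)-\int_{t_0}^{t_1}\!\!\int\psi\,\chi_t\ge c(N)\|u(t_0)\|_1-|\Omega(t_1)\setminus\Omega(t_0)| .\]
This is \eqref{4.1}. If $\Omega_\infty$ is bounded, the right side of \eqref{4.1} tends to zero as $t_0\to\infty$. So $Y$ is bounded, and \eqref{2.4} gives the integrability of $u^p$.

If $u$ is also bounded, \eqref{2.3} gives $M(t+h)\le Ch^{-N/2}\|u(t)\|_1+Ch$ for every $h>0$. Hence $M(t)\to0$, and Lemma \ref{l3.3} applies. \epf

\subsection{Subcritical case ($p<p_S$)}

We use Quittner's theorem \cite{Q}: for $p<p_S$, the equation $v_\tau-\Delta v=v^p$ has no positive classical solution in $\R\times\R^N$. The profile $\Phi$ is unique and radial \cite{GNN}. We extend it by zero.

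\begin{theo}\label{th4.2}
Let $p<p_S$ and $T=\infty$. Then
\begin{equation}\label{4.2}
M(t)\le C(N,p)\,(1+t^{-m/2}).
\end{equation}
Either $u$ is fast, or \eqref{3.2} holds with $R(t)\to\infty$ and
\begin{equation}\label{4.3}
\lim_{t\to\infty}\big\|R(t)^mu(t,R(t)\,\cdot)-\Phi\big\|_\infty=0,\qquad
\lim_{t\to\infty}\frac{R(t)^{m+2}}t=(m+2)\kappa .
\end{equation}
\end{theo}

Since $m+2=2p/(p-1)$, undoing the normalization $\mu=1$ gives statement (i) of the introduction.

\medskip\pf {\it Step 1: Upper bounds.} We prove \eqref{4.2}, and also that $\limsup R^mM<\infty$ when $R\to\infty$. If one of these fails, there are global solutions $u_j$ and numbers $t_j\ge d_j>0$ with $d_jM_j(t_j)^{p-1}\to\infty$, in one of two situations:

(a) $M_j(t_j)\to\infty$ and $d_j=t_j$;

(b) $u_j=u$, $t_j\to\infty$ and $d_j=R(t_j)^2$.

\noindent We use a doubling argument as in \cite{PQS}. Let $s_j$ maximize $(d_j-|t-t_j|)M_j(t)^{p-1}$ over $|t-t_j|\le d_j$. Put $A_j=M_j(s_j)=u_j(s_j,x_j)$ and $\delta_j=(d_j-|s_j-t_j|)/2$. Then $A_j\ge M_j(t_j)$ and $\delta_jA_j^{p-1}\to\infty$. Also $M_j^{p-1}\le2A_j^{p-1}$ for $|t-s_j|\le\delta_j$. The functions
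\[v_j(\tau,y)=A_j^{-1}u_j\big(s_j+A_j^{1-p}\tau,\ x_j+A_j^{(1-p)/2}y\big)\]
are therefore uniformly bounded on time intervals that exhaust $\R$. They satisfy
\[\partial_\tau v_j-\Delta v_j=v_j^p-A_j^{-1}\partial_\tau\chi_j,\]
where $\chi_j$ is the rescaled indicator function.

In case (a), the last term is a measure whose mass on any compact set is $O(A_j^{-1})$. In case (b), it vanishes on any compact set for large $j$, by \eqref{3.2}, \eqref{3.4} and $|x_j|\le2\rho$. Cutting off and convolving with the heat kernel shows that $(v_j)$ is precompact in $L^1_{\rm loc}$. Every limit is a bounded nonnegative entire solution, so it is zero by Quittner's theorem.

On the other hand, \eqref{2.3} gives $1=v_j(0,0)\le(e^{h\Delta}v_j(-h))(0)+Ch$. Averaging over $h\in(h_1,2h_1)$ and letting $j\to\infty$ gives $1\le2Ch_1$, which is false for small $h_1$.

By \eqref{4.2} and Theorem \ref{th4.1}, $u$ is fast if $\Omega_\infty$ is bounded. From now on let $R(t)\to\infty$. Step 1 and Lemma \ref{l3.3} give
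\begin{equation}\label{4.4}
c\le R(t)^mM(t)\le C\qquad\text{for large }t .
\end{equation}

{\it Step 2: The profile.} Let $t_j\to\infty$ and $r_j=R(t_j)$, and put $v_j(\tau,y)=r_j^mu(t_j+r_j^2\tau,r_jy)$. On any bounded $\tau$-interval and for large $j$, \eqref{3.2}, \eqref{3.4} and \eqref{4.4} give
\[c/2\le\|v_j(\tau)\|_\infty\le2C,\qquad B_{1-\ep_j}\subset\{v_j(\tau)>0\}\subset B_{1+\ep_j},\qquad\ep_j\to0 .\]
Also $\partial_\tau v_j-\Delta v_j\le(2C)^p$ in $\R^N$. Compare $v_j$, over a unit time interval, with the solution of the corresponding linear Dirichlet problem in a half-space tangent to $B_{1+\ep_j}$. This gives $v_j\le C'(1+\ep_j-|y|)_+$.

Together with interior estimates, this shows that a subsequence converges uniformly in $y$ and locally uniformly in $\tau$. The limit $v$ solves $v_\tau-\Delta v=v^p$ in $\R\times B_1$, vanishes on $\partial B_1$, and satisfies $c/2\le\|v(\tau)\|_\infty\le2C$.

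The energy $\int_{B_1}(\frac12|\nabla v|^2-\frac1{p+1}v^{p+1})$ is a strict Lyapunov functional. So the limit sets of $v$ as $\tau\to\pm\infty$ consist of nonzero nonnegative steady states, and both equal $\{\Phi\}$. Hence the energy is constant and $v\equiv\Phi$. This proves the first limit in \eqref{4.3}.

{\it Step 3: The rate.} We have $\int\Phi^p=N|B_1|\kappa$ and $mp=m+2$. By Step 2 and \eqref{2.4},
\[Y=(1+o(1))|B_1|R^N,\qquad Y'=(1+o(1))N|B_1|\kappa R^{N-m-2}.\]
Thus $\frac d{dt}(Y/|B_1|)^{(m+2)/N}\to(m+2)\kappa$, which gives the second limit. \epf

\subsection{Supercritical case ($p>p_S$)}

For $t_0<T$, $x_0\in\R^N$ and $t<t_0$, put $\tau=t_0-t$ and $G=(4\pi\tau)^{-N/2}e^{-|x-x_0|^2/(4\tau)}$. Following Giga and Kohn \cite{GK}, define
\begin{equation}\label{4.5}
I(t)=\tau^m\int u^2G,\qquad
\cE(t)=\tau^{m+1}\int\Big(\frac{|\nabla u|^2}2-\frac{u^{p+1}}{p+1}\Big)G+\frac m4I(t).
\end{equation}
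The passage from monotonicity of $\cE$ to decay follows Souplet's argument for the Cauchy problem \cite{So2}. The new ingredient is Proposition \ref{pA}, which holds for a free boundary of any shape.

\begin{theo}\label{th4.3}
If $p>p_S$, every global solution is fast.
\end{theo}

\pf Here $m+1<N/2$. Fix $\ep>0$. We claim that there is $t_*>1$ such that, for all $t_0>t_*$ and $|x_0|\le2\rho$,
\begin{equation}\label{4.6}
\cE(t)\le\ep+\int_{t_*-1}^{t_*}\cE(s)\,ds\qquad\text{for a.e. }t\in(t_*,t_0).
\end{equation}
If $\Omega_\infty$ is bounded, then $|\Omega_\infty\setminus\Omega(t)|\to0$, and the claim follows from Proposition \ref{pA}.

Otherwise, for large $t$ the boundary $\Gamma(t)$ lies outside $\overline B_{3\rho}$. It is then smooth, and $(x-x_0)\cdot\nu\ge0$ on it by Lemma \ref{l3.1}. Put $Z=((x-x_0)\cdot\nabla u+mu)/(2\tau)$. Differentiating and using $u_t=V|\nabla u|$ on $\Gamma(t)$ gives
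\[\cE'=-\tau^{m+1}\int_{\Omega(t)}(u_t-Z)^2G-\frac{\tau^{m+1}}2\int_{\Gamma(t)}\Big(V+\frac{(x-x_0)\cdot\nu}{2\tau}\Big)|\nabla u|^2G\le0 .\]
So \eqref{4.6} holds in this case too.

For $t_0\ge t_*+1$, the integral in \eqref{4.6} is at most $C(t_*)(t_0-t_*)^{m+1-N/2}$. Hence there is $t^*>t_*$ such that $\cE\le2\ep$ a.e. on $(t_*,t_0)$ whenever $t_0>t^*$ and $|x_0|\le2\rho$. On this interval, \eqref{2.5} and Jensen's inequality give
\[\frac\tau2I'=-2\cE+\frac{p-1}{p+1}\,\tau^{m+1}\!\int u^{p+1}G\ge-4\ep+\frac{p-1}{p+1}I^{(p+1)/2}.\]
If the last expression were ever positive, $I$ would increase from then on. This is impossible, because $I(t)\le\tau^mM(t)^2\to0$ as $t\uparrow t_0$. Thus $I(t^*)\le C(p)\ep^{2/(p+1)}$.

Since $t_0>t^*$ is arbitrary, Lemma \ref{l3.1} yields
\[\tau^m\|e^{\tau\Delta}u^2(t^*)\|_\infty\le C(p)\ep^{2/(p+1)}\qquad\text{for all }\tau>0 .\]
For small $\ep$, Lemma \ref{l3.4} shows that $u$ is fast. \epf

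\subsection{Critical case ($p=p_S$)}

Now $N\ge3$ and $m=(N-2)/2=N/(p+1)$. The positive steady states in $\R^N$ are the bubbles
\[U_{\lambda,z}(x)=\lambda^{-m}U\Big(\frac{x-z}\lambda\Big),\qquad U(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-m}.\]
We write $\|\cdot\|_*$ for the norm dual to $\|\nabla\cdot\|_2$, and put
\[E(u)=\int\Big(\frac{|\nabla u|^2}2-\frac{u^{p+1}}{p+1}\Big),\qquad E_*=E(U),\qquad\delta(u)=\|\Delta u+u^p\|_* .\]
The first lemma is a quantitative form of an intersection argument of Galaktionov and V\'azquez \cite{GV}.

\begin{lem}\label{l4.1}
Let $p=p_S$ and $T=\infty$. Let $u_0$ be radially nonincreasing, and put $r_0=h_0/2$. There are $b_0,C>0$, depending only on $N$, $h_0$, an upper bound for $\|u_0\|_{C^1}$ and a positive lower bound for $u_0(r_0)$, with the following property. If $0<b\le b_0$ and $u(s,r_0)\ge b$ for $0\le s\le t+2$, then $M(t)\le C/b$.
\end{lem}

\pf Choose a small $\lambda$ with $U_{\lambda,0}(r_0)=b/2$, so that $\lambda^m\asymp b$. Put $z=u-U_{\lambda,0}$ in $B_{r_0}$. At any zero of $z(0,\cdot)$ we have $r\asymp\lambda^{1/2}$ and $-\partial_rU_{\lambda,0}\asymp\lambda^{-1/2}$, so $z_r>0$ there. Hence $z(0,\cdot)$ changes sign once. Since $z(s,r_0)\ge b/2$ for $s\le t+2$, the number of sign changes does not increase up to that time (Sturm's theorem; see \cite{QS}).

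Suppose $M(t)>\lambda^{-m}$. Then $z(t,\cdot)$ is positive at both ends of $[0,r_0]$, so it is nonnegative. Thus for $s\in[t,t+2]$,
\[z\ge0,\qquad z_s-\Delta z\ge pU_{\lambda,0}^{p-1}z\ge0 .\]
The boundary condition then gives $z(t+1,\cdot)\ge cb$.

Since $\int|\nabla U|^2<p\int U^{p+1}$, the operator $\Delta+pU^{p-1}$ has a positive principal Dirichlet eigenvalue $\omega$ on some large ball. Let $\psi\ge0$ be the eigenfunction. Then $y=\lambda^{-N}\int z\,\psi(x/\lambda)\,dx$ satisfies $y'\ge\omega\lambda^{-2}y$. Hence $y(t+2)\ge c\lambda^me^{\omega/\lambda^2}$. But \eqref{3.3} with $\rho=0$ gives $y\le C\lambda^{-m}$, a contradiction for small $b$. So $M(t)\le\lambda^{-m}$. \epf

\begin{theo}\label{th4.4}
Let $p=p_S$, and let $u$ be a global solution that is not fast. Then $u$ is unbounded. If $u_0$ is radially nonincreasing, then $\Omega_\infty$ is bounded for $3\le N\le5$, and $\Omega_\infty=\R^N$ for $N\ge6$.
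\end{theo}

\pf Assume that $u$ is bounded or that $u_0$ is radially nonincreasing. In the first case $R\to\infty$, by Theorem \ref{th4.1}. So in both cases, for large $t$, the solution is classical and
\begin{equation}\label{4.7}
u\le C|x|^{-m},\qquad\Omega(t)\subset B_{2R},\qquad x\cdot\nu\ge R/2\ \text{ on }\Gamma(t).
\end{equation}
Since $\tau^m\|e^{\tau\Delta}u^2\|_\infty\le C\|u\|_{p+1}^2$, Lemma \ref{l3.4} shows that
\begin{equation}\label{4.8}
\|u(t)\|_{p+1}\ge c\qquad\text{for all }t .
\end{equation}

{\it Step 1: The limit of the energy.} Write $E=E(u(t))$ and $\delta=\delta(u(t))$. We have
\[E'=-\|u_t\|_2^2-\frac12\int_{\Gamma(t)}|\nabla u|^3,\qquad \frac12\frac d{dt}\|u\|_2^2=-2E+\frac{p-1}{p+1}\int u^{p+1}.\]
By \eqref{4.7} and \eqref{3.3}, $\|u\|_2^2\le CR^2=o(t)$. Hence $E\ge0$. Introduce
\[ds=R^{-2}dt,\qquad D=R\|u_t\|_2,\qquad P=R^{-1}\big\||x|\nabla u\big\|_2 .\]
Then $s\to\infty$ as $t\to\infty$, and $dE/ds\le-D^2$. The identity $(p+1)E=\frac{p-1}2\|\nabla u\|_2^2-\int uu_t$ and the inequality $E\ge0$ give
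\begin{equation}\label{4.9}
P+\|\nabla u\|_2\le C(1+D),\qquad\int u^{p+1}\le C(1+D)^2 .
\end{equation}
Pohozaev's identity reads
\[\frac12\int_{\Gamma(t)}(x\cdot\nu)|\nabla u|^2=\int u_t\,(x\cdot\nabla u+mu).\]
Since $\|u\|_2\le\frac2N\|x\cdot\nabla u\|_2$, it gives $R\int_{\Gamma(t)}|\nabla u|^2\le CDP$.

For a test function $\psi$ on $\R^N$,
\[\langle\Delta u+u^p,\psi\rangle=\int_{\Omega(t)}u_t\psi+\int_{\Gamma(t)}|\nabla u|\psi .\]
Here $\|\psi\|_{L^2(B_{2R})}\le CR\|\nabla\psi\|_2$. Integrating ${\rm div}(x\psi^2)$ over $\Omega(t)$ gives $\int_{\Gamma(t)}\psi^2\le CR\|\nabla\psi\|_2^2$. Therefore
\begin{equation}\label{4.10}
\delta^2\le C(D^2+DP).
\end{equation}
In particular, $\delta$ is small whenever $D$ is small. Since $\int^\infty D^2ds<\infty$, this happens along a sequence $s\to\infty$. By Proposition \ref{pB}, $E$ decreases to $kE_*$ for an integer $k$, and $k\ge1$ by \eqref{4.8}. Put $F=E-kE_*\ge0$.

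{\it Step 2: A differential inequality for $F$.} Fix a small $\eta_1>0$, and call a large time \emph{good} if $D\le\eta_1$. At a good time, Proposition \ref{pB} gives
\[u=\sum_{i=1}^kU_i+g,\qquad U_i=U_{\lambda_i,z_i},\qquad F+\|\nabla g\|_2^2\le C\delta^2 .\]
In particular $\|(U_i-u)_+\|_{p+1}\le C\delta$. This has two consequences. First, $|z_i|\le C\lambda_i$, since otherwise \eqref{4.7} would give $u\le U_i/2$ on $B_{\lambda_i}(z_i)$. Second, since $u=0$ outside $B_{2R}$,
\begin{equation}\label{4.11}
(\lambda_i/R)^m\le C\delta .
\end{equation}
It follows that
\[P^2\le C\delta^2+C\sum_i\frac{\lambda_i^2}{R^2}\int_0^{CR/\lambda_i}(1+r)^{3-N}dr\le C\delta^{2\gamma},\qquad\gamma=\min\Big\{\frac23,\frac1m\Big\}.\]
With \eqref{4.10}, this gives, at good times,
\begin{equation}\label{4.12}
\delta^{2-\gamma}\le CD,\qquad F^{2-\gamma}\le CD^2 .
\end{equation}
The second inequality is trivial at the other large times. Hence $dF/ds\le-cF^{2-\gamma}$, and
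\[F\le Cs^{-2a},\qquad a=\frac1{2(1-\gamma)}.\]
Since $2a+1=2a(2-\gamma)$, we obtain
\begin{equation}\label{4.13}
\frac1S\int_S^{2S}D^2ds\le CS^{-2a(2-\gamma)}\qquad\text{for large }S .
\end{equation}

{\it Step 3: Growth of the domain.} At good times, \eqref{4.11} and H\"older's inequality give
\[\int u^p\le C\sum_i\lambda_i^m+CR^m\delta^p\le CR^m\delta.\]
At the other times, \eqref{4.9} gives $\int u^p\le CR^mD^2$. Since $Y\asymp R^N$, \eqref{2.4} and \eqref{4.12} yield
\[\frac d{ds}Y^{m/N}\le CR^{-m}\int u^p\le C\big(D^{1/(2-\gamma)}+D^2\big).\]
By \eqref{4.13} and Jensen's inequality, $Y^{m/N}$ increases by at most $CS^{1-a}$ on $[S,2S]$.

If $N\le5$, then $a=3/2$, and summing over dyadic $S$ shows that $R$ is bounded. This proves the assertion on $\Omega_\infty$ for radially nonincreasing data. By Theorem \ref{th4.1}, $u$ cannot be bounded.

If $N\ge6$, then $1/2<a\le1$, and $R^m\le CS^{1-a}\log S$ on $[S,2S]$. By \eqref{4.12} and \eqref{4.13}, this interval contains a good time at which $\delta\le CS^{-a}$. At that time, \eqref{4.11} gives $\lambda_1^m\le CS^{1-2a}\log S\to0$. Since $\|(U_1-u)_+\|_{p+1}\to0$ as well, $u$ is unbounded.

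{\it Step 4: The domain is unbounded for $N\ge6$.} Let $u_0$ be radially nonincreasing and $N\ge6$, so that $m\ge2$ and $p\le2$. Suppose that $R$ is bounded. Put
\[\ell(t)=\|u(t)\|_1,\qquad\ell_*(t)=\min_{[0,t]}\ell,\qquad y(t)=\|u(t)\|_2 .\]
By radial monotonicity, $\ell\asymp\int u\varphi$, where $\varphi$ is the first eigenfunction of $B_{r_0}$. So \eqref{3.5} gives
\begin{equation}\label{4.14}
\ell(t+h)\ge c\,\ell(t)\qquad\text{for }0\le h\le1 .
\end{equation}
Positivity of the Dirichlet heat kernel of $\Omega_0$ gives $u(t+2,r_0)\ge c\,\ell(t)$. Hence $M\le C/\ell_*$ by Lemma \ref{l4.1}. By \eqref{4.8}, $c\le M^{2/m}y^2$. Therefore
\begin{equation}\label{4.15}
\ell_*\le Cy^m .
\end{equation}

Next we show that $F\le C\ell^2$ for large $t$. The inequality $F\le C\delta^2$ holds for all large $t$: it follows from Proposition \ref{pB} when $\delta$ is small, and is trivial otherwise. Let $\ep<r_0$, and split a test function by a cutoff that equals $1$ on $B_\ep$ and is supported in $B_{2\ep}$. Use $\Delta u+u^p=u_t$ in $B_{2\ep}$, and $u\le C_\ep\ell$ outside $B_{\ep/2}$. This gives
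\[\delta\le C\ep\|u_t\|_2+C_\ep\big(\|\nabla u\|_{L^2(|x|>\ep)}+\ell\big).\]
Testing \eqref{2.5} with a cutoff and using \eqref{4.14} gives
\[\int_t^{t+1}\!\!\int_{|x|>\ep}|\nabla u|^2\le C_\ep\ell(t+1)^2.\]
Since $\int_t^\infty\|u_t\|_2^2\le F(t)$, we obtain
\[F(t+1)\le\int_t^{t+1}F\le C\ep^2F(t)+C_\ep\ell(t+1)^2 .\]
For small $\ep$, \eqref{4.14} shows that the ratio $q=F/\ell^2$ satisfies $q(t+1)\le\frac12q(t)+C$. So $q$ is bounded.

As $F$ is nonincreasing, it follows that $F\le C\ell_*^2$. By \eqref{4.15} and $|y'|\le\|u_t\|_2$,
\begin{equation}\label{4.16}
\int_t^\infty|y'|^2\le Cy(t)^{2m}\qquad\text{for large }t.
\end{equation}
On the other hand, \eqref{4.7} and $p\le2$ give $y^2\le C(r^2+r^{2-m}\int u^p)$ for all $r>0$. The choice $r^m=\int u^p$ yields $y^m\le C\int u^p$. So $\int^\infty y^mdt<\infty$ by Theorem \ref{th4.1}.

In particular $\liminf y=0$. For large $j$, let $t_j$ be the first time at which $y=2^{-j}$. By \eqref{4.16} and the Cauchy--Schwarz inequality, $t_{j+1}-t_j\ge c\,2^{(2m-2)j}$. Since $y\ge2^{-j-1}$ on $[t_j,t_{j+1}]$,
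\[\int^\infty y^mdt\ge c\sum_j2^{(m-2)j}=\infty .\]
This contradiction completes the proof. \epf

\section{The criteria governing blow-up and decay}

We first show that a global solution cannot be reduced without becoming fast. The proof uses a time-dependent version of the concave truncation of \cite{BCMR}.

\begin{lem}\label{l5.1}
Let $p>1$. If the solution $u$ with data $u_0$ is global and $0<\theta<1$, then the solution with data $\theta u_0$ is fast.
\end{lem}

\pf Put $A=\theta^{1-p}>1$ and
\[v=\Psi(t,u)=u\,\big[A+(p-1)(A-1)\,t\,u^{p-1}\big]^{-1/(p-1)} .\]
Then $\Psi(0,u)=\theta u$, $\Psi_u=A(v/u)^p$ and $\Psi_t=-(A-1)v^p$. So $\Psi$ is concave in $u$, $\Psi_u(t,0)=\theta$, and $\Psi_t+\Psi_uu^p=v^p$.

The function $J(t,u)=\theta u-\Psi(t,u)$ is convex in $u$, and $J=J_u=0$ at $u=0$. Apply the chain rule to $J(t,(u-\eta)_+)$, which is supported where $u$ is classical, and let $\eta\downarrow0$. This gives $(\partial_t-\Delta)(\theta u-v)\le\theta u^p-v^p$ in distributions. Hence
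\[(v+\chi)_t-\Delta v\ge v^p+(1-\theta)\chi_t\ge v^p .\]
Thus $(v,\chi)$ is an upper solution for the data $\theta u_0$. It is global, and $v\le[(p-1)(A-1)t]^{-m/2}$. Lemma \ref{l3.3} completes the proof. \epf

\begin{theo}\label{th5.1}
Let $N\ge1$ and $p>1$. Let $\phi$ be an initial function as in Section 1, and let $u_\sigma$ be the solution with data $\sigma\phi$. There is $\sigma^*\in(0,\infty)$ such that $u_\sigma$ is fast for $\sigma<\sigma^*$ and blows up for $\sigma>\sigma^*$. Moreover:

{\rm(i)} if $p<p_S$, then $u_{\sigma^*}$ is slow and satisfies \eqref{4.3};

{\rm(ii)} if $p>p_S$, then $u_{\sigma^*}$ blows up;

{\rm(iii)} if $p=p_S$, then $u_{\sigma^*}$ is unbounded on its interval of existence. If $\phi$ is radially nonincreasing, then $u_{\sigma^*}$ is global, and $\Omega_\infty$ is bounded if and only if $N\le5$.
\end{theo}

\pf Small $\sigma$ gives a fast solution by Lemma \ref{l3.3}. Large $\sigma$ gives blow-up, by \eqref{3.5} on a ball inside $\Omega_0$. Let $\sigma^*$ be the supremum of those $\sigma$ for which $u_\sigma$ is fast. By Lemma \ref{l5.1}, $u_\sigma$ is fast for $\sigma<\sigma^*$ and blows up for $\sigma>\sigma^*$.

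For a fixed truncation $f$ and $\sigma<\sigma'$, comparison, \eqref{2.4} and Gronwall's inequality give
\begin{equation}\label{5.1}
\|u_{\sigma'}(t)-u_\sigma(t)\|_1+|\Omega_{\sigma'}(t)\setminus\Omega_\sigma(t)|\le(\sigma'-\sigma)e^{Ct}\|\phi\|_1 .
\end{equation}

We show that $u_{\sigma^*}$ is not fast. Suppose it is. Truncate at $K=1+\sup M_{\sigma^*}$, and put $L=R_{\sigma^*}(\infty)+2\rho+1$. Choose $t_0>1$ so that $M_{\sigma^*}\le\frac12\ep_0\min\{1,L^{-m}\}$ on $[t_0-1,\infty)$. For $\sigma>\sigma^*$ and $0<h<1$, \eqref{2.3} and \eqref{5.1} show that the truncated solution satisfies
\[M_\sigma(t)\le\begin{cases}\sigma\|\phi\|_\infty+h\sup f,&0\le t\le h,\\ M_{\sigma^*}(t-h)+Ch^{-N/2}(\sigma-\sigma^*)+h\sup f,&h\le t\le t_0 .\end{cases}\]
Take $h$ small, and then $\sigma$ close to $\sigma^*$. The truncation is then inactive on $[0,t_0]$. By \eqref{5.1} and \eqref{3.2}, the hypotheses of Lemma \ref{l3.3} hold at $t_0$. So $u_\sigma$ is fast, contrary to the definition of $\sigma^*$.

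Assertion (ii) now follows from Theorem \ref{th4.3}, and the first part of (iii) from Theorem \ref{th4.4}.

It remains to prove that $u_{\sigma^*}$ is global in case (i) and in the radial case of (iii). Theorems \ref{th4.2} and \ref{th4.4} then give the remaining assertions. Fix $t_1<\infty$. We claim that the solutions $u_\sigma$ with $\sigma^*/2\le\sigma<\sigma^*$ are bounded on $[0,t_1]$ by a common constant $K$. In case (i), this follows from \eqref{4.2}, together with comparison with an ordinary differential equation for small $t$. In case (iii), it follows from Lemma \ref{l4.1}, because $u_\sigma(s,r_0)\ge u_{\sigma^*/2}(s,r_0)>0$.

Truncate at level $K$ and let $\sigma\uparrow\sigma^*$ in \eqref{5.1}. The truncated solution with data $\sigma^*\phi$ is at most $K$ on $[0,t_1]$, so it solves \eqref{1.1} there. Since $t_1$ is arbitrary, $u_{\sigma^*}$ is global. \epf

\section{Discussion}

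For the Cauchy problem, every positive solution blows up when $p\le1+2/N$. This exponent plays no part in \eqref{1.1}. The latent heat makes small solutions decay for every $p$, and the behavior at the threshold is governed by $p_S$.

Below $p_S$, the threshold solution follows the unstable steady state of a slowly growing ball. The flux of this state determines the law $R'\approx\mu\kappa R^{-m-1}$. In particular, the leading order of a slow solution does not depend on the size or shape of the initial data.

The results also show how far the principle of \cite{WZ} extends. A bounded domain forces a global solution to decay in $L^1$ for all $p$, and uniformly for $p\ne p_S$. For $p=p_S$ and $N=3,4,5$, uniform decay fails: the solution can concentrate so quickly that it melts only a finite volume of ice.

Two questions remain open here, both for $p=p_S$. Without radial monotonicity, we have not decided whether the threshold solution is global, or whether its domain is bounded. We have also not determined the exact rate of concentration, which for a fixed ball is studied in \cite{GKi}.

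\appendix
\bigskip\noindent{\bf\LARGE Appendix}

\section{A monotonicity formula for weak solutions}

\begin{prop}\label{pA}
Let $2m\le N$, and let $\cE$ be given by \eqref{4.5}. For a.e. $0<t_1<t_2<t_0$,
\[\cE(t_2)\le\cE(t_1)+C(N,p)\,|\Omega(t_2)\setminus\Omega(t_1)|^{2m/N}.\]
\end{prop}

\pf Truncate above $\max_{[0,t_0]}M$, and let $u_n$ solve \eqref{2.2}. Write $h_n=H_n(u_n)$ and $b_n=H_n'(u_n)\ge0$. Since $0\le h_n\le1$ and $\chi$ takes only the values $0$ and $1$, the convergence $h_n\to\chi$ is strong in $L^1_{\rm loc}$.

Let $L_n(s)=\int_0^srH_n'(r)\,dr$ and $K_n(s)=\int_0^s(1-H_n(r))\,dr$. For $s\ge0$, both lie in $[0,1/n]$. Multiplying \eqref{2.2} by $u_n$ and by $1-h_n$ gives
\begin{align*}
|\nabla u_n|^2&=u_nf(u_n)-\tfrac12(\partial_t-\Delta)u_n^2-\partial_tL_n(u_n),\\
b_n|\nabla u_n|^2&=\partial_t\big(K_n(u_n)+h_n-\tfrac12h_n^2\big)-\Delta K_n(u_n)-(1-h_n)f(u_n).
\end{align*}
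The right sides consist of uniformly bounded, locally convergent functions and their derivatives. So, by \eqref{2.5},
\begin{equation}\label{A.1}
|\nabla u_n|^2\to|\nabla u|^2,\qquad b_n|\nabla u_n|^2\to\tfrac12\chi_t .
\end{equation}
This convergence holds against smooth functions that have compact support in $t\in(0,t_0)$ and, with their derivatives, Gaussian decay in $x$. In particular, the functionals $\cE_n$ associated with $u_n$ converge to $\cE$ in $\mathcal D'(0,t_0)$.

Put
\[Z_n=\frac{(x-x_0)\cdot\nabla u_n+mu_n}{2\tau},\qquad a_n=\partial_tu_n-Z_n,\qquad r_n=u_n^p-f(u_n).\]
Differentiation and integration by parts, as in \cite{GK}, give
\begin{align*}
\cE_n'&=-\tau^{m+1}\int a_n(\Delta u_n+u_n^p-Z_n)\,G\\
&=-\tau^{m+1}\int\big[a_n^2+a_nr_n+b_n(a_n^2+a_nZ_n)\big]G\le\frac{\tau^{m+1}}4\int(r_n^2+b_nZ_n^2)\,G .
\end{align*}
The functions $r_n$ are uniformly bounded and tend to zero in $L^1_{\rm loc}$. Also
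\[Z_n^2\le\frac{|x-x_0|^2|\nabla u_n|^2+m^2u_n^2}{2\tau^2},\qquad b_nu_n^2\le\frac Cn.\]
Using \eqref{A.1}, we obtain in $\mathcal D'(0,t_0)$
\[\cE'\le\frac{\tau^{m-1}}{16}\int|x-x_0|^2G\,\chi_t\le C\int|x-x_0|^{2m-N}\chi_t .\]
Integrating in time shows that $\cE(t_2)-\cE(t_1)$ is at most $C\int_{\Omega(t_2)\setminus\Omega(t_1)}|x-x_0|^{2m-N}dx$. Among sets of given volume, this integral is largest for a ball centered at $x_0$. The result follows. \epf

\section{The energy near a sum of bubbles}

Let $p=p_S$. For bubbles $U_i=U_{\lambda_i,z_i}$, $1\le i\le k$, put
\[q_{ij}=\Big(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\frac{|z_i-z_j|^2}{\lambda_i\lambda_j}\Big)^{-m},\qquad Q=\max_{i\ne j}q_{ij},\]
with $Q=0$ if $k\le1$. We use four known facts; see also \cite{DSW}.
\begin{itemize}
\item[(B1)] If $u_n\ge0$ is bounded in $\dot H^1(\R^N)$ and $\delta(u_n)\to0$, then along a subsequence $u_n$ is $o(1)$-close in $\dot H^1$ to a sum of $k\ge0$ bubbles with $Q\to0$. Moreover $E(u_n)\to kE_*$ \cite{St}.
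\item[(B2)] A function close to a sum of $k$ bubbles with small $Q$ has a best approximation among sums of $k$ bubbles, again with small $Q$ \cite{BC}.
\item[(B3)] The kernel of $\Delta+pU^{p-1}$ in $\dot H^1$ is spanned by the derivatives of $U_{\lambda,z}$ with respect to $\lambda$ and $z$ at $(1,0)$ \cite{BE}.
\item[(B4)] For $i\ne j$ and $1\le\vartheta<(p+1)/2$, one has $\int U_i^{p+1-\vartheta}U_j^\vartheta\asymp q_{ij}^\vartheta$ \cite[Appendix B]{FG}.
\end{itemize}
The expansion below is in the style of Bahri and Coron \cite{BC}. It uses the fact that the interaction of positive bubbles lowers the energy.

\begin{prop}\label{pB}
If $u_n\ge0$, $\delta(u_n)\to0$ and $E(u_n)$ converges, then the limit is $kE_*$ for an integer $k\ge0$. For each $k$ there are $\eta,C>0$ with the following property. If $0\le u\in\dot H^1$, $\delta(u)\le\eta$ and $0\le E(u)-kE_*\le\eta$, then some sum $W$ of $k$ bubbles satisfies
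\[E(u)-kE_*+\|\nabla(u-W)\|_2^2\le C\delta(u)^2 .\]
\end{prop}

\pf The identity $(p+1)E(u)=\frac{p-1}2\|\nabla u\|_2^2-\langle\Delta u+u^p,u\rangle$ bounds $\|\nabla u\|_2$. So the first assertion follows from (B1).

For the second, let $W=\sum U_i$ be the best approximation from (B2), and put $g=u-W$. Both $Q$ and $\|\nabla g\|_2$ tend to zero with $\eta$. The function $g$ is orthogonal in $\dot H^1$ to the derivatives of each $U_i$ with respect to its parameters. For all functions with this orthogonality, and for small $Q$,
\begin{equation}\label{B.1}
\|\nabla g\|_2\le C\|\Delta g+pW^{p-1}g\|_* .
\end{equation}
Indeed, otherwise there are sequences with $Q_n\to0$, $\|\nabla g_n\|_2=1$ and $\|\Delta g_n+pW_n^{p-1}g_n\|_*\to0$. Rescale so that $U_i=U$. The other bubbles tend to zero in measure on bounded sets, so every weak limit of $g_n$ lies in the kernel of $\Delta+pU^{p-1}$. By (B3) and orthogonality, the limit is zero. Hence $\int U_i^{p-1}g_n^2\to0$ for each $i$. Then $1=p\int W_n^{p-1}g_n^2+o(1)\to0$, which is absurd.

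Fix $1<\vartheta<\min\{2,(p+1)/2\}$. Expanding about the largest $U_i$ at each point gives
\begin{gather*}
\Big|W^p-\sum_iU_i^p\Big|^{(p+1)/p}\le C\sum_{i\ne j}U_i^pU_j,\\
\Big|W^{p+1}-\sum_iU_i^{p+1}-(p+1)\sum_{i\ne j}U_i^pU_j\Big|\le C\sum_{i\ne j}U_i^{p+1-\vartheta}U_j^\vartheta .
\end{gather*}
By (B4), therefore,
\[\delta(W)\le CQ^{p/(p+1)},\qquad E(W)=kE_*-\frac12\sum_{i\ne j}\int U_i^pU_j+O(Q^\vartheta)\le kE_*-cQ .\]
Since $\|(W+g)^p-W^p-pW^{p-1}g\|_*\le C\|\nabla g\|_2^{\min\{2,p\}}$, inequality \eqref{B.1} gives
\[\|\nabla g\|_2\le C\big(\delta(u)+\delta(W)\big).\]
By convexity of the power $p+1$,
\[E(u)\le E(W)+\delta(W)\|\nabla g\|_2+\tfrac12\|\nabla g\|_2^2\le kE_*-cQ+CQ^{2p/(p+1)}+C\delta(u)^2 .\]
Because $2p/(p+1)>1$, we obtain $E(u)-kE_*+\frac c2Q\le C\delta(u)^2$ for small $\eta$. As $E(u)\ge kE_*$, this gives $Q\le C\delta(u)^2$, and then $\|\nabla g\|_2\le C\delta(u)$. \epf

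\end{document}
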